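\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RRn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wspw}{W^{s,p}_w(\RRn)}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof for nonlocal equations with degenerate weights]
{A short proof of H\"older continuity and Harnack's inequality for nonlocal
equations with degenerate weights}
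\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Behn, Diening, Ok and Rolfes established local boundedness, H\"older
  continuity and Harnack's inequality for equations of fractional $p$-Laplace
  type with an $A_p$ weight, with constants that stay bounded as the order $s$
  tends to $1$. We give a short, self-contained proof of these results. It uses
  one test function, one De Giorgi iteration, and no property of the weight
  beyond the definition of $A_p$. Riesz potentials, Sobolev embeddings, covering
  lemmas and the weak Harnack inequality are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1<p<\infty$. This note concerns the interior regularity of minimizers of
\begin{equation}\label{eq:energy}
  \int_{\RRn}\int_{\RRn}\frac{|v(x)-v(y)|^p}{|x-y|^{sp}}\,k(x,y)\,dx\,dy
\end{equation}
for measurable kernels $k$ that satisfy
\begin{equation}\label{eq:kernel}
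  \lambda\,\frac{w(x)w(y)}{w(B_{x,y})}\le k(x,y)\le
  \Lambda\,\frac{w(x)w(y)}{w(B_{x,y})}.
\end{equation}
Here $0<\lambda\le\Lambda$, the weight $w$ lies in the Muckenhoupt class $A_p$,
$w(B)=\int_Bw\,dx$, and $B_{x,y}$ is the open ball that has the segment $[x,y]$
as a diameter. The local model is $\int|\nabla v|^pw\,dx$, for which H\"older
estimates and Harnack's inequality go back, when $p=2$, to Fabes, Kenig and
Serapioni \cite{FKS82}.

For $w\equiv1$ the De Giorgi--Nash--Moser theory of \eqref{eq:energy} was
developed by Kassmann \cite{Kas09}, Di Castro, Kuusi and Palatucci
\cite{DKP14,DKP16} and Cozzi \cite{Coz17}, among others. Alternative arguments
for this unweighted case are given in \cite{IMS15,APT22,CDI24,CSP26}, and a proof
of Harnack's inequality without a covering lemma in \cite{CCMV25}. Much of the
difficulty lies in the uniformity as $s\nearrow1$. The constants in the
elementary argument of \cite{IMS15} degenerate in this limit, and \cite{Coz17}
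treats $s$ near $1$ separately by compactness.

For $w\in A_p$, local boundedness, H\"older continuity and Harnack's inequality
were proved by Behn, Diening, Ok and Rolfes \cite{BDOR24}, uniformly for
$s\in[s_0,1)$. They derive a Sobolev--Poincar\'e inequality from a new pointwise
Riesz potential estimate and the weighted bounds for fractional integrals of
\cite{ACS09}. They then follow \cite{DKP14,DKP16}. This takes two test functions,
two De Giorgi iterations, a Krylov--Safonov covering lemma, a weak Harnack
inequality, and a final interpolation and absorption argument. Biswas and Garain
\cite{BG26} extend this scheme to nonhomogeneous equations. Schleef \cite{Sch26}
proves H\"older continuity of locally bounded solutions on doubling metric
measure spaces. In these two papers the constants are allowed to depend on $s$.

We prove the three theorems of \cite{BDOR24} (Theorems \ref{thm:bounded},
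\ref{thm:Holder} and \ref{thm:Harnack} below) with the same radii, the same tails
and the same dependence of the constants. The deepest result that we use without
proof is Lebesgue's differentiation theorem. The individual devices have
precedents, which we now name. Our contribution is to combine them so that most
of the steps listed above disappear.

Section \ref{sec:spaces} contains the one functional inequality that we need, a
Poincar\'e inequality of Faber--Krahn type. The factor $1-s$ is obtained by
cutting segments into equal pieces, a device familiar from work on the
Bourgain--Brezis--Mironescu inequality \cite{BBM02,Pon04,DK13}. We do this in
unweighted $L^1$, where it is a linear change of variables, and bring in the
weight afterwards. Weighted inequalities for other kernels are derived from
unweighted ones in \cite{HMPV22}. For the telescoping and truncation arguments see
\cite{HK00}.

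In Section \ref{sec:regularity} the equation is tested once, to get a Caccioppoli
estimate that keeps the terms of favourable sign noticed in \cite{CCV11,Coz17}.
Local boundedness follows from an iteration on balls that shrink to a point, in
the manner of \cite{KM94,KMS15}. The logarithmic estimate is replaced by an
integration of the Caccioppoli estimate over the levels. This is a nonlocal
version of an argument for classical De Giorgi classes \cite{DG16,KL17}, and it
works for all $s\in[s_0,1)$ at once. Finally, Harnack's inequality is deduced from
the H\"older estimate by DiBenedetto's method \cite{DiB89}, which uses the
maximum point argument of \cite{KS80}. For the latter in a nonlocal setting see
\cite{CS09}.

\section{Inequalities for weighted fractional energies}\label{sec:spaces}

This section fixes the notation and proves a Poincar\'e inequality that improves
for functions with small support. Throughout the section, the constants hidden in
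$\lesssim$ and $\eqsim$ depend only on $n$, $p$ and $[w]_{A_p}$ unless we say
otherwise. They never depend on $s$.

\subsection{Weights and energies}

Let $n\ge2$ and $p'=p/(p-1)$. Balls are open, $tB$ is the concentric dilate of a
ball $B$, and $|U|$ is the Lebesgue measure of $U$. We write
$a_\pm=\max\{\pm a,0\}$. Let $w\in L^1_{\mathrm{loc}}(\RRn)$ be positive almost
everywhere, with
\[
  [w]_{A_p}\coloneqq\sup_B\ \fint_Bw\,dx\,
  \Big(\fint_Bw^{\frac1{1-p}}\,dx\Big)^{p-1}<\infty .
\]
We put $d\mu=w\,dx$. An average $\fint$ is always normalized by the measure of
integration, and we abbreviate
\[
  \|f\|_B\coloneqq\Big(\fint_B|f|^p\,d\mu\Big)^{1/p}.
\]
H\"older's inequality gives, for every ball $B$,
\begin{equation}\label{eq:Ap}
  \fint_B|f|\,dx\le[w]_{A_p}^{1/p}\,\|f\|_B .
\end{equation}
For the indicator function of a ball $B'\subset B$ this reads
$\mu(B)\le[w]_{A_p}(|B|/|B'|)^p\mu(B')$. Hence two balls of comparable radii whose
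closures meet have comparable $\mu$-measure. We refer to this fact as
\emph{doubling}.

Set
\[
  K(x,y)\coloneqq\frac{1-s}{|x-y|^{sp}\,\mu(B_{x,y})},\qquad
  d\nu\coloneqq K(x,y)\,d\mu(x)\,d\mu(y),
\]
and
\[
  \E(v;U)\coloneqq\iint_{U\times U}|v(x)-v(y)|^p\,d\nu .
\]
Note that $\E$ contains the factor $1-s$. As in \cite{BDOR24}, the space $\Wspw$
consists of all $v\in L^1_{\mathrm{loc}}(\RRn)$ with $\E(v;\RRn)<\infty$.

\subsection{Poincar\'e inequality}

The uniformity of our results as $s\nearrow1$ rests on the following lemma.

\begin{lemma}\label{lem:segments}
  Let $D$ be an open convex subset of a ball $B$ of radius $r$, and let
  $v\in L^1(D)$. Then
  \[
    I\coloneqq\frac1{|B|^2}\int_D\int_D|v(x)-v(y)|\,dx\,dy
    \lesssim\Big(\frac{r^{sp}}{\mu(B)}\,\E(v;D)\Big)^{1/p}.
  \]
\end{lemma}

\begin{proof}
  Let $g(x,y)=|v(x)-v(y)|$ on $D\times D$ and $g=0$ elsewhere. Given
  $t\in(0,r]$, choose an integer $N\in[2r/t,3r/t]$. For $x,y\in D$ put
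  $x_i=x+\frac iN(y-x)$, so that $g(x,y)\le\sum_{i=0}^{N-1}g(x_i,x_{i+1})$. The
  linear map $(x,y)\mapsto(x_i,x_{i+1})$ has determinant $N^{-n}$, and it sends
  $D\times D$ to pairs of points of $D$ at distance less than $t$. Therefore
  \[
    I\le\frac{N^{n+1}}{|B|^2}\int_B\int_{B_t(x)}g\,dy\,dx
    \le3^{n+1}\,\frac rt\,\fint_B\fint_{B_t(x)}g\,dy\,dx .
  \]
  Apply \eqref{eq:Ap} first in $y$ and then in $x$. Since $B_{x,y}\subset B_t(x)$
  for $|x-y|<t$, we get
  \[
    t^pI^p\lesssim\frac{r^p}{\mu(B)}\iint_{\{|x-y|<t\}}g(x,y)^p\,
    \frac{d\mu(x)\,d\mu(y)}{\mu(B_{x,y})}.
  \]
  If $s\le\frac12$, the choice $t=r$ gives the claim. If $s>\frac12$, multiply by
  $(1-s)t^{-sp-1}$ and integrate over $t\in(0,r)$. The left side becomes
  $\frac1pr^{p-sp}I^p$. By Fubini's theorem the right side becomes at most
  $\frac{r^p}{sp\,\mu(B)}\E(v;D)$.
\end{proof}

\begin{proposition}[Poincar\'e]\label{prop:poincare}
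  Let $B$ be a ball of radius $r$, let $\sigma\in(0,1)$, and let $v\in L^1(B)$
  satisfy $\theta\coloneqq|B\cap\{v\neq0\}|/|B|\le1-\sigma$. Then
  \[
    \|v\|_B^p\lesssim s^{-p}\,\theta^{sp/n}\,\frac{r^{sp}}{\mu(B)}\,\E(v;B),
  \]
  where the constant also depends on $\sigma$.
\end{proposition}

\begin{proof}
  Let $x\in B$ and $0<t\le2r$. The convex set $D_t(x)=B\cap B_t(x)$ contains
  $x+\frac t{2r}(B-x)$, which is a ball of radius $t/2$. Put
  \[
    \omega_t(x)\coloneqq\fint_{D_t(x)}\fint_{D_t(x)}|v(y)-v(z)|\,dy\,dz .
  \]
  Lemma \ref{lem:segments} for $D_t(x)\subset B_t(x)$ and Fubini's theorem give
  \begin{equation}\label{eq:omega}
    \int_B\omega_t^p\,d\mu
    \lesssim t^{sp}\int_B\frac{\E(v;D_t(x))}{\mu(B_t(x))}\,d\mu(x)
    \lesssim t^{sp}\,\E(v;B).
  \end{equation}
  Indeed, $y\in D_t(x)$ forces $x\in B_t(y)$, and
  $\int_{B_t(y)}\mu(B_t(x))^{-1}d\mu(x)\lesssim1$ by doubling.

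  We may assume $\theta>0$. Let $\rho=2r\,(\theta/(1-\sigma))^{1/n}\le2r$. Then
  $\theta|B|\le(1-\sigma)|D_\rho(x)|$, so $v$ vanishes on at least the fraction
  $\sigma$ of $D_\rho(x)$. Thus $\fint_{D_\rho(x)}|v|\,dy\le\omega_\rho(x)/\sigma$.
  Moreover, the Lebesgue averages of $v$ over $D_t(x)$ and $D_{t/2}(x)$ differ by
  at most $4^n\omega_t(x)$. At every Lebesgue point $x\in B$ we therefore have
  \[
    |v(x)|\lesssim\sum_{j\ge0}\omega_{2^{-j}\rho}(x).
  \]
  The claim follows from Minkowski's inequality, \eqref{eq:omega} and
  $\sum_{j\ge0}(2^{-j}\rho)^s\lesssim\rho^s/s$.
\end{proof}

\subsection{Sobolev--Poincar\'e inequality}

This subsection is not used later. It shows that the Sobolev--Poincar\'e
inequality of \cite{BDOR24} follows as well, with the factor $s^{1-2p}$ found
there replaced by the smaller factor $s^{-p}$.

\begin{corollary}
  Let $B$ be a ball of radius $r$, let $v\in L^1(B)$,
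  $\langle v\rangle_B=\fint_Bv\,dx$ and $q=\frac{np}{n-s}$. Then
  \[
    \Big(\fint_B|v-\langle v\rangle_B|^q\,d\mu\Big)^{p/q}
    \lesssim s^{-p}\,\frac{r^{sp}}{\mu(B)}\,\E(v;B).
  \]
\end{corollary}

\begin{proof}
  By \eqref{eq:Ap} we may replace $\langle v\rangle_B$ by a median $m$ of $v$ with
  respect to Lebesgue measure on $B$. Passing to truncations of $(v-m)_\pm$, it
  suffices to estimate $\fint_Bv^q\,d\mu$ for bounded $v\ge0$ that vanish on half
  of $B$. For $j\in\mathbb Z$ let $v_j=\min\{(v-2^j)_+,2^j\}$ and
  $m_j=\mu(B\cap\{v>2^j\})/\mu(B)$. Then
  $X\coloneqq\sum_j2^{jq}m_j\eqsim\fint_Bv^q\,d\mu$ is finite. We apply Proposition
  \ref{prop:poincare} to $v_j$, for which $\theta^p\lesssim m_j$ by \eqref{eq:Ap}.
  Since $q-p=qs/n$,
  \[
    2^{jq}m_{j+1}\le2^{jqs/n}\|v_j\|_B^p
    \lesssim X^{s/n}\,s^{-p}\,\frac{r^{sp}}{\mu(B)}\,\E(v_j;B).
  \]
  Sum over $j$, use $\sum_j|v_j(x)-v_j(y)|^p\le|v(x)-v(y)|^p$, and divide by
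  $X^{s/n}$.
\end{proof}

\section{Regularity of weak solutions}\label{sec:regularity}

We now state and prove the three regularity theorems. Fix $0<s_0\le s<1$, an open
set $\Omega\subset\RRn$ and a kernel $k$ with \eqref{eq:kernel}. From here on, all
constants, including those hidden in $\lesssim$, depend only on the \emph{data}
$n,p,\lambda,\Lambda,s_0,[w]_{A_p}$.

\subsection{Weak solutions and tails}

\begin{definition}
  A function $u\in\Wspw$ is a \emph{weak subsolution} in $\Omega$ if
  \begin{equation}\label{eq:weak}
    \int_{\RRn}\int_{\RRn}
    \frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\eta(x)-\eta(y))}{|x-y|^{sp}}\,
    k(x,y)\,dx\,dy\le0
  \end{equation}
  for all nonnegative $\eta\in\Wspw$ that vanish outside $\Omega$. It is a
  \emph{weak supersolution} if $-u$ is a weak subsolution, and a \emph{weak
  solution} if it is both.
\end{definition}

These classes are preserved when we add a constant or multiply by a positive one.
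The tail of a function $f$ outside the ball $B=B_r(x_0)$ is
\[
  \Tail(f;B)\coloneqq
  \Big(r^{sp}\int_{\RRn\setminus B}|f(y)|^{p-1}K(x_0,y)\,d\mu(y)\Big)^{\frac1{p-1}}.
\]
This is the quantity $\Tail(f;x_0,r)$ of \cite{BDOR24}, including its factor
$1-s$. The following theorems are the main results of that paper.

\begin{theorem}[Local boundedness]\label{thm:bounded}
  Let $u$ be a weak subsolution, $B\Subset\Omega$ a ball and
  $\beta=\frac{p-1}p\frac n{s_0}$. Then for all $\delta\in(0,1]$
  \[
    \esssup_{\frac12B}u\le c\,\delta^{-\beta}\|u_+\|_B+\delta\Tail(u_+;\tfrac12B),
  \]
  where $c$ depends only on the data. In particular, weak solutions satisfy
  $\|u\|_{L^\infty(\frac12B)}\le c\,\delta^{-\beta}\|u\|_B+\delta\Tail(u;\frac12B)$.
\end{theorem}

\begin{theorem}[H\"older continuity]\label{thm:Holder}
  There is $\alpha\in(0,1)$, depending only on the data, such that every weak
  solution $u$ has a representative in $C^\alpha_{\mathrm{loc}}(\Omega)$. For every
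  ball $B\Subset\Omega$ of radius $r$,
  \[
    [u]_{C^\alpha(\frac12B)}\lesssim r^{-\alpha}\big(\|u\|_B+\Tail(u;\tfrac12B)\big).
  \]
\end{theorem}

\begin{theorem}[Harnack's inequality]\label{thm:Harnack}
  Let $u$ be a weak solution that is nonnegative in a ball $2B\Subset\Omega$. Then
  \[
    \sup_Bu\lesssim\inf_Bu+\Tail(u_-;B).
  \]
\end{theorem}

\begin{remark}
  In \cite{BDOR24}, Theorem \ref{thm:bounded} is stated for $\delta>0$, but an
  upper bound on $\delta$ has to be understood. The tail of $u\equiv1$ tends to
  $0$ as $s\nearrow1$, so the estimate fails for $s$ near $1$ once
  $c\,\delta^{-\beta}<1$.
\end{remark}

Before the proofs we record some consequences of doubling. Let $B=B_r(x_0)$. If
$|x-x_0|\le\frac34r$ and $y\notin B$, then $|x-y|\eqsim|x_0-y|$, and hence
\begin{equation}\label{eq:K1}
  K(x,y)\eqsim K(x_0,y).
\end{equation}
Next, for any $x\in\RRn$, every annulus $B_{2t}(x)\setminus B_t(x)$ has mass
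$\lesssim1$ for the measure $d\mu(y)/\mu(B_{x,y})$. Summing over $t=2^jr$ gives
\begin{equation}\label{eq:K2}
  \int_{\RRn}\min\Big\{1,\frac{|x-y|}r\Big\}^pK(x,y)\,d\mu(y)
  \lesssim\frac{1-s}{r^{sp}}\sum_{j\in\mathbb Z}\frac{\min\{1,2^{jp}\}}{2^{jsp}}
  \lesssim\frac1{r^{sp}}.
\end{equation}
In particular $\Tail(1;B)\lesssim1$. We use this without comment, as well as the
obvious bounds $\Tail(f+g;B)\lesssim\Tail(f;B)+\Tail(g;B)$ and
$\Tail(f;2B)\le2^{p'}\Tail(f;B)$. If $|z-x_0|\le\frac34r$, then
\begin{alignat}{2}
  \Tail(f;B_\rho(z))&\lesssim\|f\|_{L^\infty(B)}+(\rho/r)^{s_0}\Tail(f;B)
  &\qquad&\text{for }0<\rho\le r,\label{eq:T1}\\
  \Tail(f;B_\rho(z))&\lesssim\|f\|_B+\Tail(f;B)
  &&\text{for }r/4\le\rho\le r.\label{eq:T2}
\end{alignat}
To see this, use \eqref{eq:K1} and $sp'\ge s_0$ on $\RRn\setminus B$. On
$B\setminus B_\rho(z)$ use \eqref{eq:K2} for the first estimate. For the second,
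use $K(z,y)\lesssim r^{-sp}/\mu(B)$ and H\"older's inequality.

Finally, let $u\in\Wspw$. By Fubini's theorem there is $x\in\frac12B$ with
$\int|u(x)-u(y)|^pK(x,y)\,d\mu(y)<\infty$. As $K(x,\cdot)$ has a positive lower
bound on $B$, we get $\|u\|_B<\infty$. From
$|u(y)|^{p-1}\lesssim1+|u(x)|^p+|u(x)-u(y)|^p$, \eqref{eq:K1} and \eqref{eq:K2} we
get $\Tail(u;B)<\infty$.

\subsection{Local boundedness}

The next proposition is the only place where the equation is used.

\begin{proposition}[Caccioppoli]\label{prop:caccioppoli}
  Let $u$ be a weak subsolution, $v=u_+$, and let $B$ be a ball of radius $r$ with
  $2B\subset\Omega$. Then
  \begin{multline}\label{eq:caccioppoli}
    \frac{r^{sp}}{\mu(B)}\iint_{B\times B}|u(x)-u(y)|^{p-1}|v(x)-v(y)|\,d\nu
    +\Tail(u_-;2B)^{p-1}\fint_Bv\,d\mu\\
    \lesssim\|v\|_{2B}^p+\Tail(v;2B)^{p-1}\fint_{2B}v\,d\mu .
  \end{multline}
  The double integral on the left is at least $\E(v;B)$.
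\end{proposition}

\begin{proof}
  Let $\phi$ be $\frac2r$-Lipschitz with
  $\mathbf 1_B\le\phi\le\mathbf 1_{\frac32B}$, and let $\eta=\phi^pv$. We have
  $|\eta(x)-\eta(y)|\le|u(x)-u(y)|+p\,v(x)|\phi(x)-\phi(y)|$. Using this for
  $x\in2B$, together with \eqref{eq:K2}, we see that $\eta$ is admissible in
  \eqref{eq:weak}. We bound the symmetric function
  \[
    F(x,y)\coloneqq|u(x)-u(y)|^{p-2}(u(x)-u(y))(\eta(x)-\eta(y))
  \]
  from below in three regions.

  (i) On $B\times B$ we have $F=|u(x)-u(y)|^{p-1}|v(x)-v(y)|$.

  (ii) On the rest of $2B\times2B$ we have
  \[
    F\ge-p^p\max\{v(x),v(y)\}^p\,|\phi(x)-\phi(y)|^p .
  \]
  To check this, let $u(x)\ge u(y)$. If $v(y)=0$, then $F\ge0$. Otherwise
  $u(x)-u(y)=v(x)-v(y)$. Put $X=\phi(y)(v(x)-v(y))$ and
  $Y=p\,v(x)|\phi(x)-\phi(y)|$. By convexity,
  $\phi(x)^p\ge\phi(y)^p-p\,\phi(y)^{p-1}|\phi(x)-\phi(y)|$, and so
  $F\ge X^{p-1}(X-Y)\ge-Y^p$.

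  (iii) For $x\in2B$ and $y\notin2B$ we have
  \[
    F\ge\eta(x)\,u_-(y)^{p-1}-\eta(x)\,v(y)^{p-1},
  \]
  because $\eta(y)=0$, and $u(x)-u(y)\ge-u(y)$ wherever $\eta(x)>0$.

  Insert these bounds into \eqref{eq:weak}. Use the lower bound in
  \eqref{eq:kernel} for the positive terms and the upper bound for the negative
  ones. Then \eqref{eq:caccioppoli} follows from doubling, from \eqref{eq:K2} in
  region (ii), and from \eqref{eq:K1} for the ball $2B$ in region (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
  Let $r$ be the radius of $B$ and let $z\in\frac12B$ be a Lebesgue point of $u$.
  Put $B^j=B_{2^{-j-1}r}(z)\subset B$ and $M=c_1\delta^{-\beta}$, where $c_1\ge1$
  will be large. Starting from $\ell_0=0$, define
  \begin{gather*}
    v_j=(u-\ell_j)_+,\qquad a_j=\|v_j\|_{B^j},\qquad t_j=\Tail(v_j;B^j),\\
    d_j=Ma_j+\delta t_j,\qquad \ell_{j+1}=\ell_j+d_j .
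  \end{gather*}
  We claim that $a_{j+1}\le4^{-p'}a_j$. This is clear if $a_j=0$, so let $a_j>0$.
  On $\{v_{j+1}>0\}$ we have $v_j>d_j$. Hence $v_{j+1}\le d_j^{1-p}v_j^p$, and by
  \eqref{eq:Ap}
  \[
    \frac{|B^{j+1}\cap\{v_{j+1}>0\}|}{|B^{j+1}|}
    \le\frac{2^n}{d_j}\fint_{B^j}v_j\,dx\lesssim\frac{a_j}{d_j}\le\frac1M .
  \]
  For large $c_1$ the left side is at most $\frac12$. Apply Proposition
  \ref{prop:poincare} to $v_{j+1}$ and Proposition \ref{prop:caccioppoli} to
  $u-\ell_{j+1}$, both on $B^{j+1}$. Since $v_{j+1}\le v_j$ and
  $t_j\le d_j/\delta$, we obtain
  \[
    a_{j+1}^p\lesssim M^{-s_0p/n}\big(a_j^p+t_j^{p-1}d_j^{1-p}a_j^p\big)
    \le2M^{-s_0p/n}\delta^{1-p}a_j^p=2c_1^{-s_0p/n}a_j^p .
  \]
  This proves the claim for a suitable $c_1$ that depends only on the data.

  Splitting off the annulus $B^j\setminus B^{j+1}$, as in the proof of
  \eqref{eq:T2}, gives $t_{j+1}^{p-1}\le2^{-sp}t_j^{p-1}+c\,a_j^{p-1}$. As
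  $a_i^{p-1}\le4^{-ip}a_0^{p-1}$, it follows that
  \[
    2^{jsp}t_j^{p-1}\le t_0^{p-1}+c\sum_{i\ge0}2^{(i+1)sp}a_i^{p-1}
    \lesssim t_0^{p-1}+a_0^{p-1}.
  \]
  Thus $a_j$ and $t_j$ decay geometrically, and
  $\sup_j\ell_j=\sum_jd_j\lesssim Ma_0+\delta t_0$. By \eqref{eq:Ap} we have
  $\fint_{B^j}u\,dx\le\ell_j+c\,a_j$, so $u(z)\le\sup_j\ell_j$. We estimate $a_0$ by
  doubling and $t_0$ by \eqref{eq:T2}, and arrive at
  \[
    u(z)\le c_2\big(\delta^{-\beta}\|u_+\|_B+\delta\Tail(u_+;\tfrac12B)\big)
  \]
  with $c_2\ge1$. It remains to replace $\delta$ by $\delta/c_2$.
\end{proof}

\subsection{H\"older continuity}

Both remaining theorems rest on the following growth lemma. It needs neither a new
test function nor a new iteration.

\begin{lemma}\label{lem:growth}
  There is $\epsilon\in(0,\frac14]$, depending only on the data, with the
  following property. Let $u$ be a weak supersolution that is nonnegative in a
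  ball $8B\Subset\Omega$, and let $\ell>0$. If
  \[
    |B\cap\{u\ge\ell\}|\ge\tfrac12|B|\qquad\text{and}\qquad
    \Tail(u_-;8B)\le\epsilon\ell,
  \]
  then $u\ge\epsilon\ell$ almost everywhere in $2B$.
\end{lemma}

\begin{proof}
  We may assume $\ell=1$. Let $r$ be the radius of $B$. The constants in this
  proof do not depend on $\epsilon$. For $t\ge\epsilon$ put $v_t=(t-u)_+\le t+u_-$.
  Then
  \begin{equation}\label{eq:vt}
    v_t\le t\quad\text{in }8B,\qquad\Tail(v_t;8B)\lesssim t .
  \end{equation}
  So Proposition \ref{prop:caccioppoli}, applied to $t-u$ on $4B$, yields
  \begin{equation}\label{eq:levels}
    \frac{r^{sp}}{\mu(B)}\iint_{4B\times4B}|u(x)-u(y)|^{p-1}|v_t(x)-v_t(y)|\,d\nu
    \lesssim t^p .
  \end{equation}

  Let $L=\log\frac1{2\epsilon}$. Define $G(a)=L$ for $a\le2\epsilon$,
  $G(a)=\log\frac1a$ for $2\epsilon\le a\le1$, and $G(a)=0$ for $a\ge1$. Let $a<b$
  and $J=(a,b)\cap(2\epsilon,1)$. For $\tau\in J$ we have
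  $\tau^{-p}\le2p\int_\tau^2t^{-p-1}dt$. By H\"older's inequality and Fubini's
  theorem,
  \begin{align*}
    |G(a)-G(b)|^p=\Big(\int_J\frac{d\tau}\tau\Big)^p
    &\le(b-a)^{p-1}\int_J\frac{d\tau}{\tau^p}\\
    &\le2p\int_{2\epsilon}^2(b-a)^{p-1}\big((t-a)_+-(t-b)_+\big)\frac{dt}{t^{p+1}},
  \end{align*}
  since $(t-a)_+-(t-b)_+$ is the length of $(a,b)\cap(-\infty,t)$. We take for
  $a,b$ the values $u(x),u(y)$ in increasing order and integrate with respect to
  $\nu$. Then \eqref{eq:levels} gives
  \[
    \frac{r^{sp}}{\mu(B)}\,\E(G(u);4B)\lesssim\int_{2\epsilon}^2\frac{dt}t\le2L .
  \]
  The function $G(u)$ vanishes on half of $B$. Proposition \ref{prop:poincare}
  with $\sigma=\frac124^{-n}$ therefore shows $\|G(u)\|_{4B}\lesssim L^{1/p}$.

  In $4B$ we have $v_{2\epsilon}\le2\epsilon\,G(u)/L$, so
  $\|v_{2\epsilon}\|_{4B}\lesssim\epsilon L^{-1/p'}$. Also
  $\Tail(v_{2\epsilon};2B)\lesssim\epsilon$ by \eqref{eq:vt} and \eqref{eq:T1}.
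  Theorem \ref{thm:bounded} for $2\epsilon-u$ on $4B$ now gives
  \[
    \esssup_{2B}\,(2\epsilon-u)\le c\,\epsilon\big(\delta^{-\beta}L^{-1/p'}+\delta\big).
  \]
  The right side is at most $\epsilon$ if we first choose $\delta$ small and then
  $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
  We may assume that $A\coloneqq\|u\|_B+\Tail(u;\frac12B)$ is positive. Fix
  $z\in\frac12B$ and put $B^j=B_{\tau^jr/4}(z)$, where $\tau\in(0,\epsilon/2]$ is
  chosen below. We construct closed intervals $I_j$ of length
  $|I_j|=(1-\tau)^j|I_0|$ such that $f_j(x)\coloneqq\dist(u(x),I_j)$ satisfies
  \begin{equation}\label{eq:induction}
    f_j=0\quad\text{a.e. in }B^j,\qquad\Tail(f_j;B^j)\le\tfrac\epsilon2|I_j| .
  \end{equation}
  By \eqref{eq:T2} and Theorem \ref{thm:bounded} on $2B^0\subset B$, we have
  $\Tail(u;B^0)+\|u\|_{L^\infty(B^0)}\lesssim A$. So we can take $I_0=[-cA,cA]$.

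  Suppose that $I_j=[a,b]$ satisfies \eqref{eq:induction}. The negative parts of
  the solutions $u-a$ and $b-u$ are bounded by $f_j$. One of these two solutions
  is at least $\frac12|I_j|$ on half of $\frac18B^j$. By Lemma \ref{lem:growth} it
  is at least $\frac\epsilon2|I_j|\ge\tau|I_j|$ in $\frac14B^j\supset B^{j+1}$. We
  obtain $I_{j+1}$ by removing a piece of length $\tau|I_j|$ from the
  corresponding end of $I_j$. Then $f_{j+1}=0$ a.e. in $B^{j+1}$, and
  $f_{j+1}\le f_j+\tau|I_j|$ everywhere. By \eqref{eq:T1} and
  \eqref{eq:induction},
  \[
    \Tail(f_{j+1};B^{j+1})\lesssim\tau^{s_0}\Tail(f_j;B^j)+\tau|I_j|
    \lesssim\tau^{s_0}|I_{j+1}| .
  \]
  Hence \eqref{eq:induction} holds for $j+1$, if $\tau$ is small in terms of the
  data.

  Define $\alpha\in(0,1)$ by $\tau^\alpha=1-\tau$. We have shown that the essential
  oscillation of $u$ on $B_\rho(z)$ is $\lesssim(\rho/r)^\alpha A$ for all
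  $z\in\frac12B$ and $\rho\le r/4$. Together with
  $\|u\|_{L^\infty(\frac12B)}\lesssim A$, this is the assertion.
\end{proof}

\subsection{Harnack's inequality}

Lemma \ref{lem:growth} spreads a lower bound from a small ball to a large one, at
the cost of a power of the ratio of the radii. Theorem \ref{thm:Holder} supplies
the small ball.

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
  Translations and dilations do not change the data, so let $B=B_1(0)$. We work
  with the continuous representative of $u$. Let $U=u+\kappa$, where
  $\kappa>c_3\Tail(u_-;2B)$. Then $U_-\le u_-$, and $U\ge\kappa>0$ in $2B$. If $c_3$
  is large enough, \eqref{eq:T1} gives
  \begin{equation}\label{eq:negative}
    \Tail(U_-;B_\rho(z))\le\epsilon\kappa\le\epsilon\inf_{2B}U
    \qquad\text{for }|z|\le\tfrac32,\ \rho\le\tfrac12 .
  \end{equation}
  It suffices to prove $\sup_BU\lesssim\inf_BU$, since we can then let
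  $\kappa\searrow c_3\Tail(u_-;2B)$. Define $\gamma>0$ by $2^{-\gamma}=\epsilon$, and
  put $m(z,\rho)=\inf_{B_\rho(z)}U$.

  \textit{Step 1.} Let $|z|\le\frac32$ and $\rho\le\frac1{16}$. By
  \eqref{eq:negative}, Lemma \ref{lem:growth} applies to $U$ on $B_\rho(z)$ with
  $\ell=m(z,\rho)$, and gives $m(z,2\rho)\ge2^{-\gamma}m(z,\rho)$. Doubling the
  radius until it lies in $(\frac1{16},\frac18]$, we find
  $m(z,\frac1{16})\ge\rho^\gamma m(z,\rho)$. Moreover,
  $m(z',\frac1{16})\ge m(z,\frac18)\ge\epsilon\,m(z,\frac1{16})$ whenever
  $|z-z'|\le\frac1{16}$. Every point of $B$ is reached from $z$ by $40$ such steps
  along a segment. Therefore
  \begin{equation}\label{eq:spread}
    \rho^\gamma\,m(z,\rho)\le\epsilon^{-40}\inf_BU .
  \end{equation}

  \textit{Step 2.} Let $z$ be a maximum point of $(\frac32-|x|)^\gamma U(x)$ on
  $\{|x|\le\frac32\}$. Put $d=\frac32-|z|>0$, $B'=B_{d/3}(z)$ and $H=2^\gamma U(z)$.
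  By maximality,
  \begin{equation}\label{eq:maxpoint}
    \sup_BU\le d^\gamma H\qquad\text{and}\qquad0<U\le H\quad\text{in }B'.
  \end{equation}
  We apply Proposition \ref{prop:caccioppoli} to $2H-U$ on $\frac12B'$ and keep
  only the second term on the left. The function $v=(2H-U)_+\le2H+U_-$ satisfies
  $H\le v\le2H$ in $B'$, and $\Tail(v;B')\lesssim H$ by \eqref{eq:negative}. Hence
  \[
    \Tail\big((U-2H)_+;B'\big)^{p-1}H\lesssim H^p .
  \]
  Since $|U|\le2H+v+(U-2H)_+$, we get $\Tail(U;B')\lesssim H$, and then
  $\Tail(U;\frac12B')\lesssim H$ by \eqref{eq:T1}. Theorem \ref{thm:Holder} on $B'$
  now yields
  \[
    |U(x)-U(z)|\lesssim\Big(\frac{|x-z|}d\Big)^\alpha U(z)
    \qquad\text{for }x\in\tfrac12B'.
  \]
  So there is $\vartheta\in(0,\frac1{24}]$, depending only on the data, with
  $m(z,\vartheta d)\ge\frac12U(z)$. As $\vartheta d\le\frac1{16}$, we conclude from
  \eqref{eq:maxpoint} and \eqref{eq:spread} that
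  \[
    \sup_BU\le d^\gamma H\lesssim(\vartheta d)^\gamma\,m(z,\vartheta d)
    \lesssim\inf_BU .\qedhere
  \]
\end{proof}

\begin{remark}
  The energy of $u$ was needed only on pairs $(x,y)$ with at least one point in
  $\Omega$. The proofs therefore also cover the weaker assumption mentioned in
  \cite{BDOR24}, that the energy is finite on $(\Omega^c\times\Omega^c)^c$.
\end{remark}

\end{document}
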